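\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\cm}{{\mathcal M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Card}{Card}

\title[Large multi-type Galton-Watson trees by exchange of subtrees]
{The local limit of large critical multi-type Galton-Watson trees by
exchange of subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{60J80; 60B10}
\keywords{Multi-type Galton-Watson tree; Kesten's tree; local limit; ratio
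limit theorem; fringe subtree}

\begin{abstract}
We give a short proof of the theorem of Abraham, Delmas and Guo on the local
convergence to Kesten's tree of a critical multi-type Galton-Watson tree
conditioned on its population of each type, with no moment assumption beyond
the mean. The ratio limit for the total progeny is obtained by exchanging small
subtrees. Neither an exact formula for its law nor a local limit theorem is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Kesten \cite{K86} identified the local limit of a critical Galton-Watson (GW)
tree conditioned to reach a large height. This limit, now called Kesten's tree,
consists of one infinite spine carrying finite GW trees. The same tree appears
when one conditions on the number of vertices, see the survey of Janson
\cite{J12}. Abraham and Delmas \cite{AD14} showed that, for this conditioning
and many others, the convergence comes down to a ratio limit for the
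probabilities of the conditioning events.

\medskip

With $d$ types, the role of Kesten's tree is played by the size-biased tree of
Kurtz, Lyons, Pemantle and Peres \cite{KLPP97}. P\'enisson \cite{P16}
conditioned the branching process on the number of individuals of each type,
assuming moments of order $d+1$. Stephenson \cite{S18} conditioned the tree on
a general linear combination of these numbers, assuming exponential moments.
Abraham, Delmas and Guo \cite{ADG} then proved that a finite mean is enough for
the first conditioning, when the prescribed proportions converge to the left
Perron-Frobenius eigenvector of the mean matrix. The purpose of this note is to
give a short proof of their result, recalled as Theorem \ref{theo:main} below.

We know of no earlier proof in this generality other than theirs. Among later
works, \cite{T23,PT25} study exponential changes of the offspring distribution,
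and \cite{St22} looks at the tree from a random vertex. Bernard and Stephenson
\cite{BS26} give a simple approach to conditionings which depend only on the
genealogy of the vertices of one type. For $d\geq 2$, prescribing the
population of every type is in general not of this kind.

\medskip

Let $q_r(k)$ be the probability that a GW tree with root of type $r$ has $k_i$
vertices of type $i$ for every $i$. The main task is to prove that
$q_r(k+b)/q_r(k)\to 1$ for fixed $b$. In \cite{ADG}, $q_r(k)$ is expressed
through random walks by the formula of Chaumont and Liu \cite{CL16}, and the
determinant in that formula is expanded. Each term is handled by a weighted
strong ratio theorem in dimension $2d-1$, which rests on a uniform local limit
theorem and on the convex analysis of Legendre transforms.

We use none of these tools. Instead, we replace one small subtree by another.
Since the number of copies of a given subtree is concentrated, this gives, for
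any $\lambda<1$,
\[
q_r(k+b)\geq \lambda\, q_r(k)-(\text{an exponentially small term}).
\]
This inequality is used twice. By criticality, $q_r$ is not exponentially small
at \emph{some} point $k'$ at distance $o(|k|)$ from $k$. Iterating the
inequality along a path from $k'$ to $k$ shows that $q_r(k)$ is not
exponentially small either. The error term is then negligible, and the same
inequality gives the ratio limit. Apart from basic measure theory, we only quote
the Perron-Frobenius theorem, the extinction of critical processes, and
Hoeffding's bound for binomial variables.

Several ideas are borrowed. Proving ratio limits by exchanging local patterns
goes back to Kesten \cite{K63}, see also Madras \cite{M99}; the version closest
to ours is that of van der Hofstad and Kager \cite{HK08} for clusters of random
fields. Playing an exponential estimate against a subexponential lower bound is
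the method of Chung and Erd\H{o}s \cite{CE51} and Neveu \cite{N63}, also
followed in \cite{ADG}. The concentration of subtree counts is due to Stufler
\cite{St22} in the multi-type setting, and we reprove the form we need. The
passage from ratios to trees adapts the grafting argument of \cite{AD14,ADG}.
What we add is the observation that the exchange inequality supplies its own
lower bound, which allows the whole proof to be carried out on trees.

\medskip

Section \ref{sec:trees} sets up the notation and the hypotheses. The theorem is
stated and proved in Section \ref{sec:main}, except for the concentration
estimate, whose short proof forms the Appendix.

\section{Multi-type trees}
\label{sec:trees}

\subsection{Notation and local convergence}

Let $\N=\{0,1,\ldots\}$ and $[d]=\{1,\ldots,d\}$, and let $(\be_i, i\in[d])$ be
the canonical basis of $\R^d$. For $k\in\R^d$, put $|k|=\sum_i|k_i|$ and
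$\underline{k}=\min_i k_i$. Inequalities between vectors hold coordinate by
coordinate, and $\E[X;\,A]$ is the expectation of $X$ on the event $A$.

Our trees are rooted and ordered. Each vertex $x$ has finitely many children
and a type $\cm(x)\in[d]$. The vector $|\bt|=(|\bt^{(i)}|, i\in[d])$ counts the
vertices of a tree $\bt$ by type, and $z_h(\bt)\in\N^d$ does the same for
generation $h$. Generations $0,\ldots,h$ form the tree $R_h(\bt)$. The
\emph{subtree above} $x$ consists of $x$ and its descendants. We write
$N_\bs(\bt)$ for the number of vertices of $\bt$ above which the subtree is
$\bs$, order and types included.

The countably many sets $\{R_h=\bt\}$, $h\geq1$, form a base of the local
topology. Two of them are nested or disjoint, so an open set is the disjoint
union of the maximal ones it contains. By Fatou's lemma and the portmanteau
theorem, random trees $T_n$ therefore converge in distribution to $T$ as soon as
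\begin{equation}
\label{eq:criterion}
\liminf_{n\to\infty}\P(R_h(T_n)=\bt)\geq \P(R_h(T)=\bt)
\end{equation}
for all $h\geq 1$ and all $\bt$ of height at most $h$.

\subsection{Galton-Watson tree and Kesten's tree}

Let $p=(p^{(i)}, i\in[d])$ be a family of probability distributions on $\N^d$.
In the GW tree $\tau$, vertices reproduce independently. A vertex of type $i$
has, with probability $p^{(i)}(\kappa)$, exactly $\kappa_j$ children of type $j$
for every $j$, and these are put in uniform random order. We write $\P_\alpha$
when the type of the root has law $\alpha$, and $\P_r$ when it equals $r$. The
mean matrix $M$ has entries $m_{ij}=\sum_\kappa \kappa_j\,p^{(i)}(\kappa)$. The
hypotheses are those of \cite{ADG}.
\begin{itemize}
\item[($H_1$)] The matrix $M$ is finite, one of its powers has only positive
entries, and its spectral radius is $1$. Moreover $p$ is non-singular: for some
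type, the number of children is not a.s.\ equal to one.
\item[($H_2$)] The differences $\kappa-\kappa'$, for
$\kappa,\kappa'\in\supp p^{(i)}$ and $i\in[d]$, generate the group $\Z^d$.
\end{itemize}

We assume ($H_1$) throughout, and use two classical consequences of it
\cite[Chapter V, Sections 2 and 3]{AN72}. First, $\tau$ is a.s.\ finite. Second,
by the Perron-Frobenius theorem, the eigenvalue $1$ of $M$ is simple and has
positive left and right eigenvectors $a$ and $a^*$. With the normalization
$|a|=\langle a,a^*\rangle=1$, we have $(M^h)_{ij}\to a_i^*a_j$ as $h\to\infty$.
It follows that, for $u,v\in\R^d$,
\begin{equation}
\label{eq:PF}
u\geq uM\ \Longrightarrow\ u\in\R a,
\qquad\qquad
v\geq Mv\ \Longrightarrow\ v\in\R a^*.
\end{equation}
Indeed, the non-negative vector $u-uM$ is orthogonal to the positive vector
$a^*$, so it vanishes. The same goes for $v-Mv$ and $a$.

Kesten's tree $\tau^*$ associated with $p$ and $\alpha$ has one special vertex
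in each generation. The root is special, and has type $i$ with probability
$\alpha(i)a_i^*/\langle\alpha,a^*\rangle$. A special vertex of type $i$
reproduces according to $\langle\kappa,a^*\rangle\,p^{(i)}(\kappa)/a_i^*$, and
its special child $x$ is picked with probability proportional to
$a^*_{\cm(x)}$. The other vertices reproduce as in $\tau$. Thus a step of the
spine from type $i$ to type $j$ multiplies the GW probability by $a_j^*/a_i^*$.
These factors telescope, and summing over the position of the special vertex of
generation $h$ gives
\begin{equation}
\label{eq:kesten}
\P(R_h(\tau^*)=\bt)
=\frac{\langle z_h(\bt),a^*\rangle}{\langle\alpha,a^*\rangle}\,
\P_\alpha(R_h(\tau)=\bt).
\end{equation}

\subsection{Pointed trees}

The \emph{weight} of a finite tree $\bs$ with root of type $i$ is
$\pi(\bs)=\P_i(\tau=\bs)$. It is the product, over the vertices $x$ of $\bs$, of
the probability that a vertex of type $\cm(x)$ has the same ordered list of
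types of children as $x$. Let $\T_i$ be the set of finite trees of positive
weight with root of type $i$. As $\tau$ is a.s.\ finite,
\begin{equation}
\label{eq:finite}
\sum_{\bs\in\T_i}\pi(\bs)=1.
\end{equation}

A \emph{pointed tree} $(\bt,x)$ is a finite tree $\bt$ with a distinguished leaf
$x$, which should be seen as a hole. Its \emph{size} is $|\bt|-\be_{\cm(x)}$,
and its weight $\pi(\bt,x)$ is the above product without the factor of $x$. When
a tree, or a pointed tree, with root of type $\cm(x)$ is grafted on $x$, sizes
add up and weights multiply.

For $b\in\Z^d$, let $w_{ri}(b)$ be the total weight of the pointed trees of size
$b$ with root of type $r$ and hole of type $i$. Cutting out a marked copy of
$\bs\in\T_i$ from a tree leaves a pointed tree, and grafting $\bs$ is the
inverse operation. Hence
\begin{equation}
\label{eq:cut}
\E_r\big[N_\bs(\tau);\,|\tau|=k\big]=\pi(\bs)\,w_{ri}(k-|\bs|)
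\qquad\text{for }\bs\in\T_i,\ k\in\N^d.
\end{equation}

\section{Main result}
\label{sec:main}

\subsection{Conditioning on the population of each type}

The following is Theorem 3.1 of \cite{ADG}, together with the fact that the
conditioning makes sense.

\begin{theo}
\label{theo:main}
Suppose that $p$ satisfies $(H_1)$ and $(H_2)$, and let $\alpha$ be any
probability distribution on $[d]$. Let $k(n)\in\N^d$ be such that
$|k(n)|\to\infty$ and $k(n)/|k(n)|\to a$. Then $\P_\alpha(|\tau|=k(n))>0$ for
$n$ large, and a tree $\tau_n$ with law
$\P_\alpha(\tau\in\cdot\mid|\tau|=k(n))$ converges in distribution, for the
local topology, to Kesten's tree $\tau^*$ associated with $p$ and $\alpha$.
\end{theo}

The proof is in Section \ref{sec:proof-main}. We write $q_r(k)=\P_r(|\tau|=k)$
for $r\in[d]$ and $k\in\Z^d$.

\subsection{Exchanging subtrees}

Except on an exponentially unlikely event, a proportion close to $\pi(\bs)$ of
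the vertices of type $i$ carry a given tree $\bs\in\T_i$. This is proved in the
Appendix.

\begin{lem}
\label{lem:count}
Let $r,i\in[d]$, $\bs\in\T_i$ and $\varepsilon>0$. There is $c>0$ such that, for
$m$ large,
\[
\P_r\Big(|\tau^{(i)}|=m,\
\big|N_\bs(\tau)-m\pi(\bs)\big|>\varepsilon m\pi(\bs)\Big)\leq e^{-cm}.
\]
\end{lem}

We deduce the exchange inequality. Its proof is the only place where ($H_2$) is
used.

\begin{lem}
\label{lem:exchange}
Assume $(H_1)$ and $(H_2)$, and let $r\in[d]$ and $b\in\Z^d$. For every
$\lambda\in(0,1)$ there is $c>0$ such that, for all $k\in\N^d$ with
$\underline{k}$ large enough,
\begin{equation}
\label{eq:exchange}
q_r(k+b)\geq\lambda\,q_r(k)-e^{-c\underline{k}}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $b$ belongs to the set
\[
D=\big\{|\bs'|-|\bs|;\ \bs,\bs'\in\T_i,\ i\in[d]\big\},
\]
say $b=|\bs'|-|\bs|$ with $\bs,\bs'\in\T_i$. Put $k'=k+b$, so that
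$k-|\bs|=k'-|\bs'|$, and choose $\varepsilon>0$ with
$(1-\varepsilon)/(1+\varepsilon)>\lambda$. Apply \eqref{eq:cut} and Lemma
\ref{lem:count} to $(\bs,k)$ and to $(\bs',k')$, bounding $N_{\bs'}(\tau)$ by
$k_i'$ on the exceptional event. For some $c'>0$ and $k_i$ large, we get
\[
(1-\varepsilon)\,k_i\big(q_r(k)-e^{-c'k_i}\big)
\leq w_{ri}(k-|\bs|)
\leq k_i'\Big((1+\varepsilon)\,q_r(k')+\frac{e^{-c'k_i'}}{\pi(\bs')}\Big).
\]
Divide by $(1+\varepsilon)k_i'$. As $k_i'-k_i=b_i$ is fixed, this gives
\eqref{eq:exchange} with $c=c'/2$.

If the lemma holds for two vectors, it holds for their sum: apply it twice with
$\sqrt{\lambda}$ and decrease $c$. Since $D=-D$, it holds on the group $L$
generated by $D$.

It remains to see that $L=\Z^d$. All the vectors $|\bs|$, $\bs\in\T_i$, have the
same class $g_i$ in $\Z^d/L$. Let $\phi:\Z^d\to\Z^d/L$ be the homomorphism with
$\phi(\be_i)=g_i$. For $\kappa\in\supp p^{(i)}$, take a root of type $i$ with
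offspring $\kappa$, and graft a tree of $\T_j$ on each child of type $j$. The
result belongs to $\T_i$, so
\[
\phi(\be_i)=(\be_i+L)+\phi(\kappa).
\]
Thus $\phi$ is constant on each $\supp p^{(i)}$, and ($H_2$) forces $\phi=0$.
The same identity now says that $\be_i\in L$ for every $i$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
\label{sec:proof-main}

We need the following ratio limit, which is derived from Lemma
\ref{lem:exchange} in Section \ref{sec:proof-ratio}.

\begin{lem}
\label{lem:ratio}
Under the hypotheses of Theorem \ref{theo:main}, for all $r\in[d]$ and
$b\in\Z^d$, we have $q_r(k(n))>0$ for $n$ large and
\[
\lim_{n\to\infty}\frac{q_r(k(n)+b)}{q_r(k(n))}=1.
\]
\end{lem}

In particular $\tau_n$ is well defined for $n$ large. Put
$Q_n=\sum_i q_i(k(n))$. By compactness, it is enough to prove the theorem along
any subsequence on which $(q_i(k(n))/Q_n, i\in[d])$ converges to a probability
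vector $v$.

Fix $h\geq1$ and a tree $\bt$ of height at most $h$ with root of type $r$.
Consider the pointed trees $(\bt',x)$ such that $R_h(\bt')=\bt$ and $x$ is in
generation $h$. For each of them, let $A_n(\bt',x)$ be the event that
$|\tau|=k(n)$ and that $\tau$ is obtained from $\bt'$ by grafting a tree on $x$.
This event implies $R_h(\tau)=\bt$. If $b$ is the size of $(\bt',x)$, Lemma
\ref{lem:ratio} gives
\[
\frac{\P_r(A_n(\bt',x))}{Q_n}
=\pi(\bt',x)\,\frac{q_{\cm(x)}(k(n)-b)}{Q_n}
\ \longrightarrow\ \pi(\bt',x)\,v_{\cm(x)}.
\]
If $A_n(\bt',x)$ and $A_n(\bt'',y)$ both occur, then either $x=y$ and
$\bt'=\bt''$, or $x\neq y$ and $\tau=\bt'\cup\bt''$. Since $|k(n)|\to\infty$,
any fixed finite family of these events is pairwise disjoint for $n$ large.
Therefore
\begin{equation}
\label{eq:lower}
\begin{split}
\liminf_{n\to\infty}\frac{\P_r(R_h(\tau)=\bt,\,|\tau|=k(n))}{Q_n}
&\geq\sum_{(\bt',x)}\pi(\bt',x)\,v_{\cm(x)}\\
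&=\P_r(R_h(\tau)=\bt)\,\langle z_h(\bt),v\rangle.
\end{split}
\end{equation}
For the equality, fix $x$ and use \eqref{eq:finite} to sum over the subtrees of
$\bt'$ above the other vertices of generation $h$.

Take $h=1$ in \eqref{eq:lower} and sum over $\bt$. Fatou's lemma gives
$v_r\geq(Mv)_r$ for every $r$, so $v$ is a positive multiple of $a^*$ by
\eqref{eq:PF}. Now return to a general $h$. Multiply \eqref{eq:lower} by
$\alpha(r)$ and use that
$\P_\alpha(|\tau|=k(n))/Q_n\to\langle\alpha,v\rangle>0$. We obtain
\[
\liminf_{n\to\infty}\P(R_h(\tau_n)=\bt)
\geq\frac{\langle z_h(\bt),a^*\rangle}{\langle\alpha,a^*\rangle}\,
\P_\alpha(R_h(\tau)=\bt).
\]
By \eqref{eq:kesten}, this is the criterion \eqref{eq:criterion} for $\tau_n$
and $\tau^*$. \qed

\subsection{Proof of Lemma \ref{lem:ratio}}
\label{sec:proof-ratio}

Fix $r$ and write $K_n=|k(n)|$.

\medskip
\noindent\emph{Step 1: there are $k'(n)\in\N^d$ with $|k'(n)|\sim K_n$ and
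$q_r(k'(n))\geq e^{-o(K_n)}$.}
The function $w=w_{rr}$ satisfies
\begin{equation}
\label{eq:w}
w(b+b')\geq w(b)\,w(b')
\qquad\text{and}\qquad
\sum_{b\in\N^d}w(b)=+\infty.
\end{equation}
For the inequality, graft a pointed tree of size $b'$ on one of size $b$. This
operation is injective. Indeed, on the path from the root to the new hole, the
grafting point is the only vertex whose subtree leaves out exactly $|b|$
vertices. For the series, sum \eqref{eq:cut} over $k$ and $\bs\in\T_r$. By
\eqref{eq:finite}, we get $\sum_b w(b)=\E_r[|\tau^{(r)}|]=\sum_h(M^h)_{rr}$,
which diverges since $(M^h)_{rr}\to a_r^*a_r>0$.

For each integer $m\geq1$ the series $\sum_b e^{-|b|/m}$ converges, and
$w(0)=1$. So there is $b(m)\in\N^d\setminus\{0\}$ with
$w(b(m))\geq e^{-|b(m)|/m}$. Let $m=m_n$ tend to infinity slowly enough that
$|b(m)|=o(K_n)$. Fix $\bs\in\T_r$ and put
\[
j=\lfloor K_n/|b(m)|\rfloor,\qquad k'(n)=j\,b(m)+|\bs|.
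\]
Then $|k'(n)|\sim K_n$. Using $N_\bs(\tau)\leq\Card(\tau)$ in \eqref{eq:cut},
and then \eqref{eq:w}, we get
\[
|k'(n)|\,q_r(k'(n))\geq\pi(\bs)\,w(b(m))^j\geq\pi(\bs)\,e^{-K_n/m},
\]
as required.

\medskip
\noindent\emph{Step 2: $k'(n)/K_n\to a$.}
Consider a subsequence along which $k'(n)/K_n$ converges to some $u$, so that
$|u|=1$. Let $\varepsilon\in(0,1)$, and let $S$ be a finite subset of
$\bigcup_{i:\,u_i>0}\T_i$. For $\bs\in S\cap\T_i$, the exceptional event of
Lemma \ref{lem:count} with $m=k_i'(n)$ has a probability which is exponentially
small in $K_n$, whereas $q_r(k'(n))$ is not. So for $n$ large there is a tree
$\bt$ with $|\bt|=k'(n)$ and
\[
N_\bs(\bt)\geq(1-\varepsilon)\,k_i'(n)\,\pi(\bs)
\qquad\text{for all } i\in[d] \text{ and } \bs\in S\cap\T_i.
\]
Counting the children of the vertices whose subtree lies in $S$ gives
$|\bt|\geq\sum_{\bs\in S}N_\bs(\bt)\,z_1(\bs)$. Divide by $K_n$ and let
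$n\to\infty$. Then let $\varepsilon\to0$ and let $S$ increase to the whole
union. We find
\[
u\geq\sum_{i\in[d]}u_i\sum_{\bs\in\T_i}\pi(\bs)\,z_1(\bs)
=\sum_{i\in[d]}u_i\,\E_i[z_1(\tau)]=uM.
\]
Hence $u=a$ by \eqref{eq:PF}.

\medskip
\noindent\emph{Step 3: from $k'(n)$ to $k(n)$.}
By Step 2, we can go from $k'(n)$ to $k(n)$ in $\ell_n=o(K_n)$ steps of the form
$\pm\be_i$. For $n$ large, every point $k$ of this path satisfies
$\underline{k}\geq\underline{a}K_n/2$. Apply Lemma \ref{lem:exchange} at each
step, with $\lambda=1/2$ and a constant $c$ valid for the $2d$ vectors
$\pm\be_i$. This gives
\[
q_r(k(n))\geq 2^{-\ell_n}\,q_r(k'(n))-2e^{-c\underline{a}K_n/2},
\]
and so $q_r(k(n))\geq e^{-o(K_n)}$ by Step 1. In particular $q_r(k(n))>0$ for
$n$ large.

Now fix $b\in\Z^d$. For every $\lambda\in(0,1)$, the error term of
\eqref{eq:exchange} at $k=k(n)$ is negligible compared with $q_r(k(n))$. Hence
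\[
\liminf_{n\to\infty}\frac{q_r(k(n)+b)}{q_r(k(n))}\geq1.
\]
The sequence $k(n)+b$ also satisfies the hypotheses, once finitely many terms
are dropped. The same inequality for this sequence and the vector $-b$ bounds
the upper limit by $1$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Consider an infinite sequence of independent GW trees with root of type $r$, the
first of which is $\tau$. They are a.s.\ finite, and each contains a vertex of
type $i$ with the same positive probability. Visit them one after the other in
depth-first order, revealing at each vertex the ordered list of the types of its
children. Let $x_1,x_2,\ldots$ be the successive vertices of type $i$, and let
$\xi_j$ be the indicator that the subtree above $x_j$ is $\bs$. On
$\{|\tau^{(i)}|=m\}$ we have $N_\bs(\tau)=\xi_1+\cdots+\xi_m$.

Let $\mathcal F_j$ be the information revealed before the visit of $x_j$. It
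determines which vertex $x_j$ is, and no vertex of the subtree above $x_j$ has
been visited yet. By the branching property,
$\P(\xi_j=1\mid\mathcal F_j)=\pi(\bs)$. Put $\ell=\Card(\bs)$. Whether the
subtree above a vertex is $\bs$ is decided by the $\ell$ consecutive visits
starting at that vertex. So $\xi_{j'}$ is $\mathcal F_j$-measurable whenever
$j'\leq j-\ell$. It follows that, for $j$ in a fixed residue class modulo
$\ell$, the $\xi_j$ are independent Bernoulli variables with parameter
$\pi(\bs)$.

Hoeffding's inequality \cite[Theorem 1]{H63} states that a sum of at most $m$
independent Bernoulli variables deviates from its mean by more than $y>0$ with
probability at most $2e^{-2y^2/m}$. If $\xi_1+\cdots+\xi_m$ deviates from
$m\pi(\bs)$ by more than $\varepsilon m\pi(\bs)$, then the sum over one of the
$\ell$ classes deviates from its mean by more than
$y=\varepsilon m\pi(\bs)/\ell$. The probability in the lemma is therefore at
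most $2\ell\exp(-2\varepsilon^2\pi(\bs)^2m/\ell^2)$, and we can take
$c=\varepsilon^2\pi(\bs)^2/\ell^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD14}
R.~Abraham and J.-F. Delmas.
Local limits of conditioned Galton-Watson trees: the infinite spine case.
\emph{Electron. J. Probab.}, 19(2):1--19, 2014.

\bibitem{ADG}
R.~Abraham, J.-F. Delmas and H.~Guo.
Critical multi-type Galton-Watson trees conditioned to be large.
\emph{J. Theoret. Probab.}, 31, 2018. arXiv:1511.01721.

\bibitem{AN72}
K.~B. Athreya and P.~E. Ney.
\emph{Branching processes}. Springer-Verlag, 1972.

\bibitem{BS26}
M.~A. Bernard and R.~Stephenson.
The skeleton-blocks decomposition of Bienaym\'e trees, and applications to their
local convergence. arXiv:2609.20657, 2026.

\bibitem{CL16}
L.~Chaumont and R.~Liu.
Coding multitype forests: application to the law of the total population of
branching forests.
\emph{Trans. Amer. Math. Soc.}, 368:2723--2747, 2016.

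\bibitem{CE51}
K.~L. Chung and P.~Erd\H{o}s.
Probability limit theorems assuming only the first moment.~I.
\emph{Mem. Amer. Math. Soc.}, 6, 1951.

\bibitem{H63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HK08}
R.~van der Hofstad and W.~Kager.
Pattern theorems, ratio limit theorems and Gumbel maximal clusters for random
fields.
\emph{J. Stat. Phys.}, 130, 2008. arXiv:0705.4534.

\bibitem{J12}
S.~Janson.
Simply generated trees, conditioned Galton-Watson trees, random allocations and
condensation.
\emph{Probab. Surv.}, 9:103--252, 2012.

\bibitem{K63}
H.~Kesten.
On the number of self-avoiding walks.
\emph{J. Math. Phys.}, 4:960--969, 1963.

\bibitem{K86}
H.~Kesten.
Subdiffusive behavior of random walk on a random cluster.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 22:425--487, 1986.

\bibitem{KLPP97}
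T.~Kurtz, R.~Lyons, R.~Pemantle and Y.~Peres.
A conceptual proof of the Kesten-Stigum theorem for multi-type branching
processes.
In \emph{Classical and modern branching processes}, IMA Vol. Math. Appl. 84,
pages 181--185. Springer, 1997.

\bibitem{M99}
N.~Madras.
A pattern theorem for lattice clusters.
\emph{Ann. Comb.}, 3, 1999. arXiv:math/9902161.

\bibitem{N63}
J.~Neveu.
Sur le th\'eor\`eme ergodique de Chung-Erd\H{o}s.
\emph{C. R. Acad. Sci. Paris}, 257:2953--2955, 1963.

\bibitem{P16}
S.~P\'enisson.
Beyond the Q-process: various ways of conditioning the multitype Galton-Watson
process.
\emph{ALEA}, 13:223--237, 2016.

\bibitem{PT25}
R.~Poudevigne and P.~Th\'evenin.
Existence of critical tiltings and local limits of general size-conditioned
Bienaym\'e-Galton-Watson multitype trees. arXiv:2503.11501, 2025.

\bibitem{S18}
R.~Stephenson.
Local convergence of large critical multi-type Galton-Watson trees and
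applications to random maps.
\emph{J. Theoret. Probab.}, 31, 2018.

\bibitem{St22}
B.~Stufler.
Rerooting multi-type branching trees: the infinite spine case.
\emph{J. Theoret. Probab.}, 35, 2022. arXiv:1908.04843.

\bibitem{T23}
P.~Th\'evenin.
Critical exponential tiltings for size-conditioned multitype
Bienaym\'e-Galton-Watson trees. arXiv:2310.12897, 2023.

\end{thebibliography}

\end{document}
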